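\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\E{{\mathcal E}}
\def\LL{{\mathcal L}}

\begin{document}

\title[Blowup at zero points of the potential]{A necessary and sufficient condition for monotone blowup at zero points of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equation $u_t=\Delta u+V(x)f(u)$ in an arbitrary bounded domain, with $sf'(s)/f(s)\to p>1$, we determine exactly which zeros of $V$ can be blowup points of a solution that is nondecreasing in time. In a convex domain, a zero $x_0$ has this property if and only if $V$ vanishes in a ball centered on the boundary and reaching $x_0$. Under Dirichlet conditions, no zero has it. This answers a question of Guo and Souplet and removes the subcriticality and symmetry assumptions from their theorem. We also prove local type~I estimates and ODE behavior of monotone solutions for all $p>1$, and we show that the assumption on $f$ cannot be replaced by $f(s)\sim s^p$.
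\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the location of blowup points for the equation
\begin{equation}\label{e1}
u_t=\Delta u+V(x)f(u),\quad 0<t<T,\ x\in\Omega,
\end{equation}
where $T<\infty$ and the potential $V\ge0$ may vanish. By a {\it monotone solution} we mean a nonnegative classical solution with $u_t\ge0$. No boundary condition is imposed unless stated. We call $x_0\in\overline\Omega$ a blowup point if $\limsup_{t\to T,\,x\to x_0}u(t,x)=\infty$.

Guo and Souplet \cite[Theorem 1.1]{GS} considered convex $f\in C^2$ with $f(s)\sim s^p$, $p>1$. They proved that a zero $x_0\in\Omega$ of $V$ is not a blowup point of a monotone solution, under two further assumptions:
\begin{itemize}
\item[(A)] $p<p_S:=(n+2)/(n-2)_+$, or else $\Omega$ is a ball and $u,V$ are radial;
\item[(B)] the connected component of $\{V=0\}$ through $x_0$ does not meet $\partial\Omega$.
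\end{itemize}
They asked what happens without (B), for example when a line of zeros joins $x_0$ to the boundary. Our purpose is to remove (A) and to replace (B) with a necessary and sufficient condition.

We assume throughout that
\begin{align}
&\text{$\Omega$ is a bounded domain of $\R^n$ (no regularity is required),}\label{h0}\\
&\text{$V:\overline\Omega\to[0,\infty)$ is H\"older continuous and $V\not\equiv0$,}\label{h1}\\
&\text{$f\in C^1([0,\infty))$, $f\ge0$, and $f(s)>0$ for large $s$.}\label{h2}
\end{align}
Our main growth condition is
\begin{equation}\label{hp}
\lim_{s\to\infty}\frac{sf'(s)}{f(s)}=p\in(1,\infty).
\end{equation}
It implies $s^q\le f(s)\le s^{\bar p}$ for large $s$ whenever $q<p<\bar p$. It holds if $f$ is convex and $f(s)\sim s^p$: compare $f'(s)$ with the difference quotients on $[s/\lambda,s]$ and $[s,\lambda s]$, and let $s\to\infty$, then $\lambda\to1$.

Let $d_\Omega(x,y)$ be the infimum of the lengths of paths joining $x$ to $y$ in $\Omega$. We write
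$$\alpha=1/(p-1),\qquad P=\{x\in\Omega:\ V(x)>0\},\qquad \delta(x)=\inf_{z\in P}d_\Omega(x,z).$$
The {\it exceptional set} $\E$ consists of the points $x_0\in\Omega$ for which there is $y\in\partial\Omega$ such that
\begin{equation}\label{defE}
[x_0,y)\subset\Omega\quad\text{and}\quad \delta(x)\ge|x-x_0|\ \text{ for all $x$ in the segment $[x_0,y)$.}
\end{equation}
The open segment $(x_0,y)$ then lies in the interior of $\{V=0\}$, so $V=0$ on $\E$. If $\Omega$ is convex, the definition reduces to
$$x_0\in\E\iff V\equiv0\text{ in }\Omega\cap B(y,|y-x_0|)\text{ for some }y\in\partial\Omega.$$
Our main result is the following.

\begin{thm}\label{th1}
Assume \eqref{h0}--\eqref{hp}.

(i) If $x_0\in\Omega\setminus\E$ and $V(x_0)=0$, then $x_0$ is not a blowup point of any monotone solution of \eqref{e1}.

(ii) For every sufficiently small $T>0$, there is a monotone solution of \eqref{e1} whose set of blowup points in $\Omega$ is exactly $\E$.
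\end{thm}

Since (B) implies $x_0\notin\E$, assertion (i) contains the theorem of \cite{GS}. For $n=1$ the two conditions are equivalent, but for $n\ge2$ they are very different. Indeed, $\E$ is empty whenever $\{V=0\}$ has empty interior. Thus blowup is impossible on a line or hypersurface of zeros, however flat $V$ may be there. For another example, take $n\ge2$, $\Omega=B_1$ and $V=(|x_1|-a)_+$ with $0\le a<1$. Then some monotone solution blows up at the origin if and only if $a\ge\sqrt3/2$.

The solutions in (ii) are driven by unbounded boundary values. When these are bounded, there are no exceptional points, even on $\partial\Omega$, and we can allow more nonlinearities.

\begin{thm}\label{th2}
Assume \eqref{h0}--\eqref{h2}, and either \eqref{hp} or
\begin{equation}\label{hconv}
\text{$f$ is convex, of class $C^2$, and }\ \lim_{s\to\infty}\ (\log s)\int_s^\infty\frac{d\tau}{f(\tau)}=0.
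\end{equation}
Let $u\in C((0,T)\times\overline\Omega)$ be a monotone solution of \eqref{e1} which is bounded on $(0,T)\times\partial\Omega$. Then no zero of $V$ in $\overline\Omega$ is a blowup point of $u$.
\end{thm}

Condition \eqref{hconv} covers $e^u$, as well as $u[\log(1+u)]^a$ for $a>2$. For $1<a<2$ the conclusion fails by \cite[Proposition 5.1]{GS}.

The second main result of \cite{GS} is a local form, for $p<p_S$, of the ODE behavior found by Merle and Zaag \cite{MZ}. It can fail for $p>p_S$ (see \cite[Remark 1.1(b)]{GS}). We show that it holds for all $p$ in the class of monotone solutions.

\begin{thm}\label{th3}
Assume \eqref{h0}--\eqref{h2}, with $f$ convex, of class $C^2$, and $f(s)\sim s^p$ as $s\to\infty$ for some $p>1$. Let $u$ be a monotone solution of \eqref{e1} and let $K\subset\Omega\setminus\E$ be compact. Then there is $M>0$ and, for each $\eps>0$, there is $C_\eps>0$ such that
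$$u\le M(T-t)^{-\alpha}\quad\text{and}\quad |u_t-V(x)f(u)|\le\eps u^p+C_\eps\quad\text{in }[T/2,T)\times K.$$
\end{thm}

\noindent{\bf Remark 1.1.} {\it
(a) Monotonicity is needed in Theorems \ref{th1}(i) and \ref{th2}. Solutions blowing up at the zero of $V=|x|^\sigma$ are constructed in \cite{FT,GSh,MS}.

(b) Condition \eqref{hp} cannot be replaced by $f(s)\sim s^p$ and $0\le f'(s)\le C(1+s^{p-1})$, even for radial solutions of the Dirichlet problem under (B); see Proposition \ref{stair}. That example requires large $n$, and we do not know whether one exists in low dimensions.}

\smallskip\noindent{\bf Remark 1.2.} {\it
The other related results known to us are as follows.

(a) For the Dirichlet problem with $f(u)=u^p$, monotone blowup at zeros of $V$ was excluded by Guo and Shimojo \cite{GSh}. Their argument uses $f(0)=0$. The cases $(1+u)^p$ and $e^u$ were treated in \cite{GLS}, assuming that the blowup set is compact in $\Omega$.

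(b) Le Balc'h and Souplet \cite{LS} study the Dirichlet problem when $f(u)\sim u\log^au$ and $V$ is a multiple of the indicator of a subdomain $\omega$. Without monotonicity, they show that the blowup set lies in $\overline\omega$ for $a>2$ and can be larger for $1<a\le2$.

(c) For $p<p_S$, local type I estimates follow without monotonicity from Quittner's Liouville theorem \cite{Q}. For $V\equiv1$ and $f(u)=u^p$, Choi and Huang \cite{CH} show for all $p>1$ that monotone solutions in bounded convex domains have a constant self-similar blowup profile. For $p>p_S$ with $2(p+1)/(p-1)$ not an integer, Wang, Wei and Wu \cite{WWW} prove a Liouville theorem for ancient solutions that are close to the ODE solution at large scales. These are the closest results to Theorem \ref{th3} and Proposition \ref{liou}.}

\medskip

We now describe the method. As in \cite{GSh,GS}, we look for an inequality of Friedman--McLeod type \cite{FM}, here $u_t\ge cu^q$ with $q<p$ close to $p$. In \cite{GS}, such an inequality is first proved on a surface that surrounds $x_0$ and on which $V>0$, and this is where (A) and (B) enter. We use instead the function
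$$Z=(u^q/u_t)^{1/(q-1)}.$$
Where $u$ is large, $Z$ is a subsolution of the {\it linear heat equation}, whatever $V$ is. So $Z$ need not be bounded on a surrounding surface. It is enough that, near each point $y$ of the surface, it grow at most like $\exp[d^2/4(T-t)]$ with $d<|y-x_0|$. We control $Z$ by the local mass of $u$, using an $L^1$ bound for $u/u_t$. The mass near $y$ obeys the above bound for each $d>\delta(y)$, since otherwise it would diffuse into $P$ and cause blowup before time $T$. Comparing the two conditions on $d$ leads to the set $\E$.

Section 2 contains the auxiliary results. Theorems \ref{th1}(i) and \ref{th2} are proved in Section~3, Theorem \ref{th1}(ii) in Section 4, and Theorem \ref{th3} in Section 5. Section 6 gives the example announced in Remark 1.1(b).

\section{A nondegeneracy result and two linear lemmas}

The next proposition is a variant of the nondegeneracy theorem of Giga and Kohn \cite{GK}. Its barrier is related to that of \cite{GSh}. We let the domain of the barrier shrink in time, which allows rates somewhat faster than type I.

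\begin{pro}\label{nondeg}
Let $p>1$, $A,M>0$ and $1\le\beta(p-1)\le5/4$. There exist $\eta,L>0$ and $R\ge4$ with the following property. Let $v\in C([-1,0)\times B_R)$ satisfy
$$0\le v\le M|t|^{-\beta},\qquad v(-1,\cdot)\le\eta,$$
and let $v_t-\Delta v\le Av^p$ hold classically in $\{v>\eta\}$. Then $v\le L$ in $[-1,0)\times B_1$.
\end{pro}

\begin{proof}
Let $m=2\beta$. With $b\in(0,1)$ and $R\ge4$ to be chosen, put
$$\xi=1+|t|^{1/4}-4|x|^2/R^2,\qquad \overline v=M(b/\xi)^m,\qquad \eta=M(b/3)^m.$$
In $\{\xi>0\}$ we have $|x|^2<R^2/2$ and $\overline v>\eta$. Also $\overline v\to\infty$ as $\xi\to0$. So, if $v<\overline v$ fails somewhere in $\{\xi>0\}$, there is a first contact point, with $t\in(-1,0)$. There, $\overline v\le M|t|^{-\beta}$ gives $\xi\ge b|t|^{1/2}$, and $\overline v_t-\Delta\overline v\le A\overline v^p$. At the same point,
$$\frac{\xi}{m\overline v}(\overline v_t-\Delta\overline v)=\frac{|t|^{-3/4}}4-\frac{8n}{R^2}-(m+1)\frac{|\nabla\xi|^2}{\xi}\ge\Bigl(\frac14-\frac{8n+32(m+1)/b}{R^2}\Bigr)|t|^{-3/4},$$
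whereas
$$\frac{\xi}{m\overline v}A\overline v^p=\frac{AM^{p-1}b}{m}\Bigl(\frac b\xi\Bigr)^{2\beta(p-1)-1}\le\frac{AM^{p-1}b}{m}|t|^{-3/4}.$$
Choosing $b$ small and then $R$ large, we get a contradiction. Thus $v<\overline v$ in $\{\xi>0\}$. Since $\xi\ge3/4$ for $|x|\le1$, the result follows.
\end{proof}

A continuous function is called subcaloric (supercaloric) if $v_t-\Delta v\le0$ ($\ge0$) in the sense of distributions. We denote the Gaussian heat kernel by $\Gamma(t,x)$. We shall use the standard mean value inequality (see, e.g., \cite{Li}): for each $\theta>0$, if $W\ge0$ is subcaloric and continuous on $[t-\rho^2,t]\times\overline B(x,\rho)$, then
\begin{equation}\label{mv}
W(t,x)^\theta\le C(n,\theta)\rho^{-n-2}\int_{t-\rho^2}^t\int_{B(x,\rho)}W^\theta.
\end{equation}
The next two lemmas are of a classical type; see \cite{Va} and \cite[Chapter III]{SGKM}, respectively. We give proofs because the exact Gaussian constant matters.

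\begin{lem}\label{spread}
Let $v\ge0$ be supercaloric in $(0,T)\times\Omega$. The constants below do not depend on $v$, and the estimates hold for $0<\tau<\min(\tau_0,t)$, $t<T$.

(i) For each compact $K\subset\Omega$, there are $c,\tau_0>0$ such that $\overline B(x,\sqrt{\tau_0})\subset\Omega$ and
$$v(t,x)\ge c\tau^{-n/2}\int_{B(x,\sqrt\tau)}v(t-\tau,\cdot)\quad\text{for all }x\in K.$$

(ii) Let $y,z\in\Omega$ and $d>d_\Omega(y,z)$. For each small $r>0$, there are $c,\tau_0>0$ such that
$$\inf_{B(z,r)}v(t,\cdot)\ge ce^{-d^2/4\tau}\int_{B(y,r)}v(t-\tau,\cdot).$$
\end{lem}

\begin{proof}
Let $\overline B(x,R)\subset\Omega$ and let $G$ be the Dirichlet heat kernel of $B(x,R)$. For $\tau\le R^2/2n$, the maximum principle gives $G(\tau,x,\xi)\ge\Gamma(\tau,x-\xi)-(4\pi\tau)^{-n/2}e^{-R^2/4\tau}$. Hence, for $\tau\le\tau_0(n,R)$,
\begin{equation}\label{gauss}
v(t,x)\ge\frac12\int_{B(x,R/2)}\Gamma(\tau,x-\xi)v(t-\tau,\xi)\,d\xi.
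\end{equation}
This proves (i). For (ii), take a path of length $\ell<d$ from $y$ to $z$, and $R>0$ such that its distance to $\partial\Omega$ exceeds $2R$. Fix an integer $N>2d/R$ and points $y=y_0,\dots,y_N=z$ on the path with $|y_i-y_{i-1}|\le\ell/N$. Let $2Nr\le d-\ell$ and $t_i=t-\tau+i\tau/N$. For small $\tau$, \eqref{gauss} yields
$$\inf_{B(y_i,r)}v(t_i,\cdot)\ge e^{-d^2/(4N\tau)}\int_{B(y_{i-1},r)}v(t_{i-1},\cdot),\quad 1\le i\le N.$$
Combining these inequalities gives (ii).
\end{proof}

\begin{lem}\label{local}
Let $x_0\in D\subset\subset\Omega'$, with $D,\Omega'$ open in $\R^n$, and let $0\le W\in C([t_1,T)\times\Omega')$ be subcaloric. Assume that, for each $y\in\partial D$, there are $C,r>0$ and $0<d<|y-x_0|$ such that
$$W\le Ce^{d^2/4(T-t)}\quad\text{in }[t_1,T)\times B(y,r).$$
Then $W$ is bounded in $[t_1,T)\times B(x_0,\eps)$ for some $\eps>0$.
\end{lem}

\begin{proof}
Cover $\partial D$ by finitely many such balls $B_i$, with constants $d_i$, so small that ${\rm dist}(x_0,B_i)\ge d_i+2\eps$ for some $\eps>0$. Take $0\le\chi\in C_c^\infty(D)$ equal to $1$ near the compact set $\overline D\setminus\bigcup B_i$, which contains $B(x_0,\eps)$. Then
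$$(\partial_t-\Delta)(\chi W)\le W\Delta\chi-2\,{\rm div}(W\nabla\chi).$$
For $|x-x_0|<\eps$, Duhamel's formula gives
$$W(t,x)\le C+C\sum_i\int_{t_1}^t(t-s)^{-1-n/2}\exp\Bigl[\frac{d_i^2}{4(T-s)}-\frac{(d_i+\eps)^2}{4(t-s)}\Bigr]ds.$$
The exponent is at most $-\eps^2/4(t-s)$, so the right-hand side is bounded.
\end{proof}

\section{Proof of Theorems \ref{th1}(i) and \ref{th2}}

Let $u$ be a monotone solution. We may assume $u_t\not\equiv0$, since a steady state has no blowup point in $\Omega$ (nor on $\partial\Omega$, in the setting of Theorem \ref{th2}). Put
$$w=u_t,\qquad \LL=\partial_t-\Delta-V(x)f'(u).$$
Then $\LL w=0$ in the sense of distributions, so $w_t,D^2w\in L^r_{loc}$ for all finite $r$. As $f'$ is bounded below, $e^{\Lambda t}w$ is supercaloric for some $\Lambda\ge0$. By the strong maximum principle, there is $t_0\in(0,T)$ such that $u,w>0$ in $[t_0,T)\times\Omega$. Comparison with the Dirichlet heat flow in subdomains then gives
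\begin{equation}\label{gamma}
\gamma_K:=\inf_{[t_0,T)\times K}w>0\quad\text{for every compact }K\subset\Omega.
\end{equation}
We first give the geometric meaning of the condition $x_0\notin\E$.

\begin{lem}\label{geom}
If $x_0\in\Omega\setminus\E$, there is an open set $D$ such that $x_0\in D\subset\subset\Omega$ and $\delta(y)<|y-x_0|$ for all $y\in\partial D$.
\end{lem}

\begin{proof}
For a unit vector $e$, let
$$I(e)=\{s>0:\ [x_0,x_0+se]\subset\Omega,\ \delta(x_0+se)<s\}.$$
This set is nonempty because $x_0\notin\E$. It is an interval because $\delta$ is $1$-Lipschitz along segments contained in $\Omega$. If $s\in I(e)$, then $s\in I(e')$ for all $e'$ near $e$. A partition of unity on the sphere therefore gives a continuous function $R$ with $R(e)\in I(e)$ for all $e$. Take $D=\{x_0+se:\ |e|=1,\ 0\le s<R(e)\}$.
\end{proof}

The next two lemmas provide the integral estimates.

\begin{lem}\label{mass}
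Assume \eqref{hp}. For $y\in\Omega$ and $d>\delta(y)$, there are $r,C>0$ such that
$$\int_{B(y,r)}u(t,\cdot)\le Ce^{d^2/4(T-t)},\quad 0<t<T.$$
\end{lem}

\begin{proof}
By monotonicity, it suffices to consider $t$ near $T$. Pick $z\in P$ and $d_\Omega(y,z)<d_1<d_2<d$. Let $r$ be so small that $V\ge c_0>0$ in $B=B(z,r)\subset\subset\Omega$ and that Lemma \ref{spread}(ii) applies with $d_1$. Let $\varphi$ be the first Dirichlet eigenfunction of $B$, with $\int_B\varphi=1$, and fix $q\in(1,p)$. Following Kaplan \cite{Ka}, we set $h(t)=\int_Bu\varphi$ and obtain $h'\ge ch^q-C$ from Jensen's inequality. Since $h$ is finite on $(0,T)$, it follows that
$$\inf_Bu(t,\cdot)\le h(t)\le C(T-t)^{-1/(q-1)}.$$
Now $u$ is supercaloric. With $\tau=(d_1/d_2)^2(T-t)$, Lemma \ref{spread}(ii) gives
$$\int_{B(y,r)}u(t,\cdot)\le Ce^{d_1^2/4\tau}h(t+\tau)\le C(T-t)^{-1/(q-1)}e^{d_2^2/4(T-t)},$$
and the lemma follows since $d_2<d$.
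\end{proof}

\begin{lem}\label{ratio}
For each compact $K\subset\Omega$, there are $t_1\in(t_0,T)$ and $C>0$ such that
$$\int_K\frac{u(t,x)}{u_t(t,x)}\,dx\le C,\quad t_1\le t<T.$$
\end{lem}

\begin{proof}
Choose $t_1$ with $T-t_1<\tau_0$, where $\tau_0$ comes from Lemma \ref{spread}(i). Let $t_1\le s<t<T$ and tile $\R^n$ with cubes of diameter $\sqrt{t-s}$. Any cube $Q$ that meets $K$ lies in $\Omega$. Applying Lemma \ref{spread}(i) to $e^{\Lambda t}w$, we get
$$w(t,x)\ge\frac c{|Q|}\int_Qw(s,\cdot)\ \text{ for }x\in Q\cap K,\qquad\text{hence}\qquad\int_{Q\cap K}\frac{w(s,x)}{w(t,x)}\,dx\le\frac{|Q|}c,$$
with $c$ independent of $s,t,Q$. Summing over the cubes and integrating in $s\in(t_1,t)$, we find
$$\int_K\frac{u(t,x)-u(t_1,x)}{w(t,x)}\,dx\le\frac{T|\Omega|}c.$$
Finally, $u(t_1,\cdot)/w(t,\cdot)$ is bounded on $K$ by \eqref{gamma}.
\end{proof}

We can now prove the key local inequality.

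\begin{lem}\label{key}
Assume \eqref{hp}, and let $x_0\in\Omega\setminus\E$ and $q\in(1,p)$. There are $c,\eps>0$ such that $u_t\ge cu^q$ in $(T-\eps,T)\times B(x_0,\eps)$.
\end{lem}

\begin{proof}
Let $D$ be given by Lemma \ref{geom} and fix an open set $\Omega'$ with $D\subset\subset\Omega'\subset\subset\Omega$. Let $K=\overline{\Omega'}$, take $t_1$ from Lemma \ref{ratio}, and fix $t_2\in(t_1,T)$.

{\bf Step 1.} {\it A subcaloric function.} Let $q'=q/(q-1)$. The function $\Psi(a,b)=b\,(a/b)^{q'}$ is convex on $(0,\infty)^2$. Hence $Z=\Psi(u,w)=(u^q/w)^{1/(q-1)}$ satisfies, almost everywhere,
$$Z_t-\Delta Z\le\Psi_a\,(u_t-\Delta u)+\Psi_b\,(w_t-\Delta w)=\frac{V(x)}{q-1}\Bigl(q\frac{f(u)}u-f'(u)\Bigr)Z.$$
By \eqref{hp}, there is $s_0>0$ such that the right-hand side is nonpositive where $u\ge s_0$. Put $N=(s_0^q/\gamma_K)^{1/(q-1)}$. In $[t_1,T)\times\Omega'$, the inequality $Z>N$ implies $u>s_0$. Therefore $W=(Z-N)_+$ is subcaloric there.

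{\bf Step 2.} {\it Growth near $\partial D$.} Let $y\in\partial D$ and $\delta(y)<d<|y-x_0|$. Take $B=B(y,r)\subset\Omega'$ as in Lemma \ref{mass}. Since $Z^{1/q'}=u^{1/q'}(u/w)^{1/q}$, H\"older's inequality, Lemma \ref{ratio} and $u_t\ge0$ give
$$\int_BW^{1/q'}(s,\cdot)\le C\Bigl(\int_Bu(t,\cdot)\Bigr)^{1/q'},\quad t_1\le s\le t<T.$$
We apply \eqref{mv} with $\theta=1/q'$ and $\rho=\min(r/2,\sqrt{t_2-t_1})$, and obtain
$$W(t,x)\le C\int_Bu(t,\cdot)\le Ce^{d^2/4(T-t)}\quad\text{in }[t_2,T)\times B(y,r/2).$$
By Lemma \ref{local}, $W$, and hence $Z$, is bounded near $(T,x_0)$. This is the assertion.
\end{proof}

Because $V$ is H\"older continuous, the loss from $p$ to $q$ does no harm.

\begin{lem}\label{zero}
Assume \eqref{hp} and let $x_0\in\overline\Omega$ with $V(x_0)=0$. If $x_0\in\partial\Omega$, let $u$ be as in Theorem \ref{th2}. Suppose that, for each $q\in(1,p)$, there are $c,C,\eps>0$ such that
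$$u_t\ge cu^q-C\quad\text{in }(T-\eps,T)\times(\Omega\cap B(x_0,\eps)).$$
Then $x_0$ is not a blowup point.
\end{lem}

\begin{proof}
We have $V(x)\le C|x-x_0|^\sigma$ for some $\sigma\in(0,1]$. Choose $1<q<p<\bar p$ such that $\beta=1/(q-1)$ satisfies $\beta(\bar p-1)=1+\sigma/4$. Let $\tilde u=\max(u,M_0)$. Here $M_0=1$ if $x_0\in\Omega$. If $x_0\in\partial\Omega$, we take $M_0\ge1$ larger than the boundary values of $u$ and extend $\tilde u$ by $M_0$ outside $\Omega$. Integrating the differential inequality up to time $T$, we get $\tilde u\le M_1(T-t)^{-\beta}$ near $(T,x_0)$.

Let $\eta,R$ be given by Proposition \ref{nondeg} for the exponents $\bar p,\beta$ and $A=M=1$. For small $r>0$, set
$$v(t,x)=\mu r^{2\beta}\tilde u(T+r^2t,x_0+rx),\qquad \mu=\min(1,\eta)/M_1.$$
Then $v\le\min(1,\eta)|t|^{-\beta}$ in $[-1,0)\times B_R$. Where $v>\eta$ we have $\tilde u=u>M_0$, and
$$v_t-\Delta v\le Cr^{2+\sigma-2\beta(\bar p-1)}v^{\bar p}=Cr^{\sigma/2}v^{\bar p}\le v^{\bar p},$$
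provided $r$ is small enough. Proposition \ref{nondeg} shows that $v$ is bounded in $[-1,0)\times B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(i)]
Combine Lemmas \ref{key} and \ref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
{\bf Step 1.} {\it A lower bound for $u_t$ up to the boundary.} Under \eqref{hp}, let $g(s)=(1+s)^q$ with any $q\in(1,p)$. Under \eqref{hconv}, let $g(s)=f(s)+s$. In both cases $g$ is convex and, for every $N>0$,
$$C_N:=\sup\bigl\{g'(s)f(s)-(g(s)-k)f'(s):\ s\ge0,\ 0\le k\le N\bigr\}<\infty.$$
Indeed, in the first case the expression is negative for large $s$, uniformly in $k$. In the second it equals $f(s)+(k-s)f'(s)$, which is at most $f(k)$.

Fix $N$ such that $g(u)\le N-2$ on $(0,T)\times\partial\Omega$. Let $b=\|V\|_\infty\max(C_N,1)$ and take $t_1\in(t_0,T)$ with $b(T-t_1)\le1$. Put $k(t)=N-1+b(t-t_1)$ and $z=g(u)-k(t)$. For $t_1\le t<T$,
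$$\LL z=V\bigl[g'(u)f(u)-(g(u)-k)f'(u)\bigr]-g''(u)|\nabla u|^2-b\le0.$$
For each $t_2<T$, we have $z<0$ near $[t_1,t_2]\times\partial\Omega$. In particular $\{z(t_1,\cdot)\ge0\}$ is compact in $\Omega$, so $u_t\ge\eps z$ at $t=t_1$ for some $\eps>0$. The maximum principle, applied to $u_t-\eps z$ in large compact subdomains, gives
\begin{equation}\label{global}
u_t\ge\eps(g(u)-N)\quad\text{in }[t_1,T)\times\Omega.
\end{equation}
Under \eqref{hp}, the theorem now follows from Lemma \ref{zero}.

{\bf Step 2.} {\it Conclusion under \eqref{hconv}.} Integrating \eqref{global}, we get $\int_{u(t,x)}^\infty ds/f(s)\ge\eps(T-t)/2$ wherever $u$ is large. By \eqref{hconv}, $(T-t)\log u\to0$ uniformly as $u\to\infty$. Hence $u\le C_ae^{a/(T-t)}$ for every $a>0$.

Let $V(x_0)=0$ and choose $\rho$ such that $V\le\eps/2$ in $\Omega\cap B(x_0,\rho)$. In this set, \eqref{global} gives $Vf(u)\le(u_t+\eps N)/2$, so that
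$$u_t-2\Delta u\le\eps N.$$
(For a related use of the smallness of the potential in quenching problems, see \cite{EGG}.) Take $M_0$ larger than the supremum of the boundary values of $u$, and extend $W=(u-M_0-\eps Nt)_+$ by zero outside $\Omega$. Then $W_t\le2\Delta W$ in $(t_1,T)\times B(x_0,\rho)$. After the change of time $t\mapsto2t$, Lemma \ref{local} applies with $D=B(x_0,\rho/2)$ and shows that $u$ is bounded near $(T,x_0)$.
\end{proof}

\section{Proof of Theorem \ref{th1}(ii)}

We shall superpose solutions $e^{\lambda^2t}\phi(x)$ of the heat equation, given by the following lemma.

\begin{lem}\label{modes}
Let $x_0,y$ satisfy \eqref{defE}, let $x_1\in(x_0,y)$ and $N>0$. There are $\lambda>0$ and a solution $\phi\ge0$ of $\Delta\phi=\lambda^2\phi$ in $\Omega$ such that $\phi\le1$ on $P$ and $\phi(x_1)\ge N$.
\end{lem}

\begin{proof}
Let $\Phi(|x|)$ be the fundamental solution of $-\Delta+1$ in $\R^n$. It is positive and decreasing, and $\Phi(s)\sim-\Phi'(s)\sim c_ns^{-(n-1)/2}e^{-s}$ as $s\to\infty$. If $\Omega$ is convex, a multiple of $\Phi(\lambda|x-y|)$ with $\lambda$ large has the required properties. In general, we must cut off such a function by means of the distance $d_\Omega$.

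Let $\eps=|x_1-x_0|/10$ and choose $x_2\in(x_1,y)$ with $|x_2-y|<\eps$. Put $\ell=|x_2-x_0|>10\eps$ and $\rho(x)=d_\Omega(x,x_2)$. Then $\rho$ is locally Lipschitz, $|\nabla\rho|\le1$, and by \eqref{defE},
\begin{equation}\label{rho}
\rho\ge\ell\ \text{ on }P,\qquad \rho(x_1)=\ell-10\eps.
\end{equation}
Below, constants do not depend on $\lambda\ge1$.

{\bf Step 1.} {\it Construction.} If some $z\in\Omega\cap B(x_2,\eps)$ satisfies $\rho(z)>4\eps$, we fix such a $z$ and set $r=3\eps$. Otherwise we set $z=y$ and $r=5\eps$. In both cases $|z-x_2|<\eps$, the point $z$ does not belong to $\{x\in\Omega:\rho\le r+\eps\}$, and $z$ is at positive Euclidean distance from
$$S=\{x\in\Omega:\ r\le\rho(x)\le r+\eps\}.$$
Let $\Phi_\lambda=\Phi(\lambda|x-z|)$ and $\chi=\min\{1,(r+\eps-\rho)_+/\eps\}$. The function $\chi\Phi_\lambda$ is locally Lipschitz in $\Omega$, and
$$h:=(\Delta-\lambda^2)(\chi\Phi_\lambda)={\rm div}(\Phi_\lambda\nabla\chi)+\nabla\Phi_\lambda\cdot\nabla\chi.$$
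Since $\nabla\chi=0$ outside $S$, we have $\|h\|_{H^{-1}(\Omega)}\le C$. Let $v\in H^1_0(\Omega)$ solve $-\Delta v+\lambda^2v=h$. Then $\|v\|_{H^1}\le C$, and $\phi=\chi\Phi_\lambda+v$ solves $\Delta\phi=\lambda^2\phi$ in $\Omega$.

Let $\Omega_k\subset\subset\Omega$ be smooth domains increasing to $\Omega$. Then $v$ is the $H^1$ limit of the corresponding solutions $v_k\in H_0^1(\Omega_k)$, and $\chi\Phi_\lambda+v_k\ge0$ by the weak maximum principle. Hence $\phi\ge0$.

{\bf Step 2.} {\it Decay of $v$ away from $S$.} Let $\sigma=\max(r-\rho,\ \rho-r-\eps,\ 0)$. We claim that
\begin{equation}\label{agmon}
|v(x)|\le Ce^{-\lambda(\sigma(x)-\eps)}\quad\text{whenever }\sigma(x)\ge2\eps.
\end{equation}
We use Agmon's method \cite{Ag}. Let $\zeta$ be a bounded Lipschitz function of $\sigma$ that vanishes for $\sigma=0$. Then $\zeta^2v\in H_0^1(\Omega)$ and $\langle h,\zeta^2v\rangle=0$, so
$$\int_\Omega|\nabla(\zeta v)|^2+\lambda^2\int_\Omega\zeta^2v^2=\int_\Omega|\nabla\zeta|^2v^2.$$
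For $b\ge\eps$, take $\zeta=\sinh(\lambda\min(\sigma,b))$. Since $|\nabla\zeta|^2\le\lambda^2(1+\zeta^2)1_{\{\sigma<b\}}$, we obtain
$$\|v\|_{L^2(\{\sigma\ge b\})}\le\|v\|_{L^2(\Omega)}/\sinh(\lambda b)\le Ce^{-\lambda b}.$$
Next, for general $\zeta$ as above and $m\ge2$, we test with $\zeta^2|v|^{m-2}v$ (after the usual truncation) and discard the term containing $\lambda^2$. This gives
$$\int_\Omega\bigl|\nabla(\zeta|v|^{m/2})\bigr|^2\le C\int_\Omega|\nabla\zeta|^2|v|^m,$$
with $C$ independent of $m$. The Sobolev inequality holds in $H^1_0(\Omega)$ for any bounded $\Omega$. So Moser's iteration, with cutoffs that are functions of $\sigma$, yields
$$\sup_{\{\sigma\ge b+\eps\}}|v|\le C(n,\eps,|\Omega|)\,\|v\|_{L^2(\{\sigma\ge b\})}.$$
Taking $b=\sigma(x)-\eps$ proves \eqref{agmon}.

{\bf Step 3.} {\it Conclusion.} On $P$ we have $\chi=0$ and $\sigma\ge\ell-6\eps$, by \eqref{rho}. Therefore
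$$\phi\le Ce^{-\lambda(\ell-7\eps)}\quad\text{on }P.$$
On a small fixed ball centered at $x_2$, we have $\chi=1$, $\sigma\ge5\eps/2$ and $\sup|x-z|<\eps$. For large $\lambda$, it follows that $\phi\ge2e^{-\lambda\eps}-Ce^{-3\lambda\eps/2}\ge e^{-\lambda\eps}$ on that ball. Apply Lemma \ref{spread}(ii) to $e^{\lambda^2t}\phi$ and the points $x_2,x_1$, with $d=\ell-9\eps$ and $\tau=d/(2\lambda)$. We get
$$\phi(x_1)\ge ce^{-\lambda^2\tau-d^2/4\tau}e^{-\lambda\eps}=ce^{-\lambda(\ell-8\eps)}.$$
Thus $\phi(x_1)\ge ce^{\lambda\eps}\sup_P\phi$. It remains to take $\lambda$ large and to normalize $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(ii)]
Let $\Sigma$ be the union of all open segments $(x_0,y)$ with $x_0,y$ as in \eqref{defE}, so that $\E\subset\overline\Sigma$. Let $(x_j)_{j\ge1}$ be a sequence in $\Sigma$ that visits each point of a countable dense subset infinitely often. By Lemma \ref{modes}, there are $\lambda_j>0$ and $\phi_j\ge0$ such that $\Delta\phi_j=\lambda_j^2\phi_j$ in $\Omega$, $\phi_j\le2^{-j}$ on $P$, and $\phi_j(x_j)\ge j$. Set
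$$H(t,x)=\sum_{j\ge1}e^{-\lambda_j^2(T-t)}\phi_j(x)$$
(and $H=0$ if $\E=\emptyset$). Since $P\neq\emptyset$, the parabolic Harnack inequality shows that the series converges locally uniformly in $(-\infty,T)\times\Omega$. Thus $H$ solves the heat equation, $H_t\ge0$, and $H\le1$ for $x\in P$. Moreover $\lim_{t\to T}H(t,x_j)\ge j$, so every point of $\overline\Sigma$ is a blowup point of $H$.

Let $b=\|V\|_\infty\max_{[0,2]}f$ and assume $bT\le1$. Then $H$ is a subsolution of \eqref{e1}. Also $H+bt$ is a supersolution, since it is at most $2$ wherever $V>0$. Let $u_k$ solve \eqref{e1} in $(0,T)\times\Omega_k$, with $u_k=H$ on the parabolic boundary. Then $H\le u_k\le H+bt$. For $\tau>0$, we have $u_k(t+\tau,x)\ge H(t+\tau,x)\ge u_k(t,x)$ on the parabolic boundary of $(0,T-\tau)\times\Omega_k$. By comparison, $\partial_tu_k\ge0$.

By interior estimates, a subsequence converges to a monotone solution $u$ with $H\le u\le H+bt$. It blows up at each point of $\E$. It does not blow up in the open set $P$, where $u\le2$, nor at any other point of $\Omega\setminus\E$, by assertion (i).
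\end{proof}

\section{Proof of Theorem \ref{th3}}

We first reach the exponent $q=p$ where $V>0$. The idea of adding a cutoff and a lower order term to the Friedman--McLeod function comes from the work of Guo and Souplet on quenching \cite{GS15}.

\begin{lem}\label{typeI}
Let $f,u$ be as in Theorem \ref{th3}, with $u_t\not\equiv0$, and let $B(x_0,3\rho)\subset\subset P$. There are $c,M>0$ such that
$$u_t\ge cu^p\quad\text{and}\quad u\le M(T-t)^{-\alpha}\quad\text{in }[t_0,T)\times B(x_0,2\rho).$$
\end{lem}

\begin{proof}
Fix $q\in(\frac{p+1}2,p)$ and put $\nu=2q-p-1$, $k=2p/\nu>2$ and $g(s)=f(s)+s^q$. Since $f'(s)\sim ps^{p-1}$ and $f''\ge0$, we have for large $s$
$$g'f-f'g\le-cs^{p+q-1},\qquad g+(g')^2/g''\le Cs^{2p-q}.$$
Take $\zeta\in C_c^\infty(B(x_0,3\rho))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(x_0,2\rho)$. Let $a=\zeta^k$ and $z=ag(u)$. Where $\zeta>0$ and $u$ is large,
\begin{align*}
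\LL z&=aV(g'f-f'g)-ag''|\nabla u|^2-2g'\nabla a\cdot\nabla u-g\Delta a\\
&\le aV(g'f-f'g)+\frac{(g')^2}{g''}\frac{|\nabla a|^2}a+g|\Delta a|\le\zeta^{k-2}u^{2p-q}\bigl(C-c\zeta^2u^\nu\bigr).
\end{align*}
As $\zeta^2u^\nu=(au^p)^{\nu/p}$, there is $N>\max z(t_0,\cdot)$ such that $\LL z\le0$ in $\{z>N\}$. Let $K=\overline B(x_0,3\rho)$ and $J=u_t-(\gamma_K/N)z$. By \eqref{gamma}, $J\ge0$ wherever $z\le N$ in $[t_0,T)\times K$, and in particular on the parabolic boundary. Elsewhere $\LL J\ge0$. The maximum principle gives $J\ge0$, which implies the first estimate. The second follows by integration.
\end{proof}

\begin{lem}\label{reg}
Let $p>1$ and $A,M>0$. There are $r\in(0,1)$ and $L>0$ such that, if $v\in C^{1,2}((-1,0]\times B_1)$ satisfies
$$0\le v_t-\Delta v\le A(1+v)^p,\qquad 0\le v\le M|t|^{-\alpha},\qquad v(0,0)\le1,$$
then $v\le L$ in $[-r^2,0]\times B_r$.
\end{lem}

\begin{proof}
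The function $v_r(t,x)=r^{2\alpha}(1+v(r^2t,rx))$ satisfies
$$0\le\partial_tv_r-\Delta v_r\le Av_r^p,\qquad v_r\le(M+1)|t|^{-\alpha},\qquad v_r(0,0)\le2r^{2\alpha}.$$
Take $\eta,R$ from Proposition \ref{nondeg}, with $\beta=\alpha$ and the constants $A,M+1$. Let $r<1/(R+2)$. Comparison with the Dirichlet heat flow in $B_{R+2}$ gives
$$\int_{B_{R+1}}v_r(t,\cdot)\le Cv_r(0,0)\le Cr^{2\alpha},\quad -2\le t\le-1.$$
For these $t$, the function $e^{-A(M+1)^{p-1}t}v_r$ is subcaloric. So \eqref{mv} yields $v_r(-1,\cdot)\le Cr^{2\alpha}$ in $B_R$, with $C=C(n,p,A,M)$. We fix $r$ with $Cr^{2\alpha}\le\eta$ and apply Proposition \ref{nondeg}.
\end{proof}

The following Liouville-type result takes the place of the Merle--Zaag theorem used in \cite{GS}. Its proof adapts the convexity argument of White \cite{Wh} and Haslhofer and Kleiner \cite{HK} for mean convex mean curvature flow, with Lemma \ref{reg} as the analogue of their curvature estimate.

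\begin{pro}\label{liou}
Let $p>1$, $c>0$, and let $U\ge0$ be a classical solution of $U_t-\Delta U=U^p$ in $(-\infty,0)\times\R^n$ such that $U_t\ge cU^p$. Then $U$ does not depend on $x$.
\end{pro}

\begin{proof}
Integration gives $U\le M|t|^{-\alpha}$ with $M=M(p,c)$. By the strong maximum principle and the uniqueness of bounded solutions, we may assume $U>0$. For any point $(\bar t,\bar x)$, consider
$$v(t,x)=\lambda^{2\alpha}U(\bar t+\lambda^2t,\bar x+\lambda x),\qquad\lambda^{-2\alpha}=U(\bar t,\bar x).$$
These functions satisfy the same assumptions as $U$, are smooth up to $t=0$, and $v(0,0)=1$. By Lemma \ref{reg} and parabolic estimates, there is a fixed cylinder $Q=(-r^2,0]\times B_r$ in which $v\ge1/2$ and each derivative of $v$ is bounded, uniformly in $(\bar t,\bar x)$. Since $v_t(0,0)\ge c$, the scale invariant quantity
$$\mu=\sup\bigl\{-U_{ee}(t,x)/U_t(t,x):\ t<0,\ x\in\R^n,\ |e|=1\bigr\}$$
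is finite. Suppose that $\mu>0$. Rescaling along a maximizing sequence and passing to the limit, we obtain a unit vector $e$ and a smooth solution $v$ in $Q$, with $v_t\ge cv^p>0$, such that $Y=v_{ee}+\mu v_t$ satisfies $Y\ge0$ and $Y(0,0)=0$. But
$$Y_t-\Delta Y=pv^{p-1}Y+p(p-1)v^{p-2}v_e^2\ge0.$$
By the strong maximum principle, $Y\equiv0$ in $Q$. Hence $v_e\equiv0$, and then $\mu v_t\equiv0$, a contradiction. So $\mu\le0$. Each $U(t,\cdot)$ is therefore convex and bounded, hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
It suffices to prove both estimates near each $x_0\in K$. If $x_0$ is not a blowup point, they follow from interior parabolic estimates. Otherwise $V(x_0)>0$ by Theorem \ref{th1}(i), and Lemma \ref{typeI} gives the type I estimate.

Suppose that the second estimate fails in $B(x_0,\rho)$ for some $\eps\in(0,1)$. Then there are $t_j\to T$ and $x_j\to\bar x\in\overline B(x_0,\rho)$ with $|\Delta u(t_j,x_j)|\ge\eps u^p(t_j,x_j)+j$. Define $\lambda_j\to0$ and $v_j$ by
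$$\lambda_j^{-2\alpha p}=u^p(t_j,x_j)+j,\qquad v_j(t,x)=\lambda_j^{2\alpha}u(t_j+\lambda_j^2t,x_j+\lambda_jx).$$
Then $v_j(0,0)\le1$ and $|\Delta v_j(0,0)|\ge\eps$. On sets exhausting $(-\infty,0]\times\R^n$, we have
$$\partial_tv_j-\Delta v_j=V(x_j+\lambda_jx)f_j(v_j),\qquad v_j\le M|t|^{-\alpha},\qquad\partial_tv_j\ge cv_j^p,$$
where $f_j(s)=\lambda_j^{2\alpha p}f(\lambda_j^{-2\alpha}s)$. The functions $f_j$ converge to $s^p$ locally uniformly, and satisfy $f_j\le C(1+s)^p$ and $|f_j'|\le C(1+s)^{p-1}$.

A subsequence of $v_j$ thus converges in $C^{1,2}_{loc}((-\infty,0)\times\R^n)$ to a solution of $U_t-\Delta U=V(\bar x)U^p$ with $U_t\ge cU^p$. Proposition \ref{liou}, applied to $V(\bar x)^\alpha U$, shows that $\Delta v_j(t,0)\to0$ for each $t<0$. By Lemma \ref{reg} and Schauder estimates, the functions $\Delta v_j(\cdot,0)$ are equicontinuous on a fixed interval $[-\tau,0]$. Hence $\Delta v_j(0,0)\to0$, a contradiction.
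\end{proof}

\section{Blowup at a zero point for staircase nonlinearities}

We finally show that \eqref{hp} cannot be replaced by an asymptotic condition on $f$ alone. In particular, convexity cannot simply be deleted from \cite[Theorem 1.1(ii)]{GS}.

\begin{pro}\label{stair}
Let $p>1$ and let $n$ be sufficiently large. There exist a ball $\Omega=B_R$, a radial potential $0\le V\in C^1(\overline\Omega)$ and a positive function $f\in C^\infty([0,\infty))$ such that:

(i) $f(s)\sim s^p$ as $s\to\infty$, and $0\le f'(s)\le C(1+s^{p-1})$;

(ii) $\{0\}$ is a connected component of $\{V=0\}$;

(iii) the solution of \eqref{e1} with zero initial and boundary data is monotone, blows up in finite time, and has the origin as its only blowup point.
\end{pro}

\begin{proof}
Put $m=1+5/(p-1)$, $\nu=m-1$, $b=30pmn$ and $\gamma=(n-2)/2$. We fix $n$ so large that
\begin{equation}\label{nlarge}
\gamma^2\ge b+1,\qquad\gamma>m+1,\qquad\nu(n-2-\nu)\ge5.
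\end{equation}

{\bf Step 1.} {\it A singular steady state.} Choose smooth functions $S_1,S_2$ on $\R$ with $S_i(0)=0$, $S_i(y+1)=S_i(y)+1$ and $0\le S_i'\le5$, such that $S_1'$ is supported in $[\frac14,\frac12]+\mathbb Z$ and $S_2'$ in $[\frac12,1]+\mathbb Z$. For $0<r\le1$, let $\pi_i(r)=1/S_i(1/r)$. As $r\to0$, we have $\pi_i\sim r$, $0\le\pi_i'\le5+o(1)$ and $\pi_i''=O(r^{-2})$. With $r=|x|$, define
$$U(r)=\int_r^1\pi_1(s)^{n-2-m}s^{1-n}\,ds,\qquad h=-\Delta U=(n-2-m)\pi_1^{n-3-m}\pi_1'\,r^{1-n}.$$
Then $U'<0$ and, as $r\to0$,
$$U'\sim-r^{-m-1},\qquad U\sim r^{-m}/m,\qquad 0\le h\le(5n+o(1))r^{-m-2},\qquad h'=O(r^{-m-4}).$$
For $0<r\le1/2$, define $F$ and $V$ by
$$F(U(r))=U(\pi_2(r))^p,\qquad V(r)=h(r)/F(U(r)).$$
The function $F$ is smooth and positive, with $F(s)\sim s^p$ and $0\le F'(s)\le(5p+o(1))s^{p-1}$ as $s\to\infty$. Also $V=O(r^{m(p-1)-2})$ and $V'=O(r^{m(p-1)-4})$, where $m(p-1)>5$. So $V$ extends to a $C^1$ function with $V(0)=0$. It is positive on a sequence of spheres shrinking to the origin.

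Let $R=1/k_0$, with $k_0$ a large integer, and set $f(s)=F(s+U(R))$ and $U_*=U-U(R)$. Then (i) and (ii) hold. Moreover $U_*$ is a steady state in $B_R\setminus\{0\}$ which vanishes on $\partial B_R$.

{\bf Step 2.} {\it Effect of the flat parts of $f$.} We claim that, for $k_0$ large,
\begin{equation}\label{flat}
V(r)\bigl[f(U_*(r))-f(s)\bigr]\le\frac b{r^2}\Bigl(U_*(r)-s-\frac{r^{-\nu}}5\Bigr)_+,\quad 0<r\le R,\ \ 0\le s\le U_*(r).
\end{equation}
We may assume $V(r)>0$, so that $1/r\in[k+\frac14,k+\frac12]$ for some integer $k\ge k_0$. Then $\pi_2$ is constant on $[r,1/k]$, and $F$ is constant on $[U(1/k),U(r)]$. Since $1/k-r\ge r^2/4$, the latter interval has length at least $r^{-\nu}/5$. In addition, as $k_0\to\infty$,
$$V(r)\max_{[U(R),U(r)]}F'\le(5p+o(1))\frac{h(r)}{U(r)}\le\frac{25pmn+o(1)}{r^2}.$$
These two facts imply \eqref{flat}.

{\bf Step 3.} {\it Finite time blowup.} Let $u$ be the maximal solution with zero data and let $T\le\infty$ be its existence time. Since $0$ is a subsolution, $u_t\ge0$. Comparison in annuli gives $u\le U_*$, so the origin is the only possible blowup point. It remains to show $T<\infty$.

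By \eqref{flat}, $z=U_*-u$ satisfies
$$z_t-\Delta z\le br^{-2}(z-r^{-\nu}/5)_+\quad\text{in }(0,T)\times(B_R\setminus\{0\}).$$
Let $\theta=2/(\gamma-\nu)\in(0,1)$ and $\overline z=A(t)r^{-\gamma}+r^{-\nu}/5$, where $A'=-A^{1-\theta}$. Since $\gamma>m$, we can take $A(0)$ so large that $\overline z(0,\cdot)\ge U_*$. The function $A$ reaches zero at a finite time $T_*$. For $t<T_*$, \eqref{nlarge} gives
$$\overline z_t-\Delta\overline z-br^{-2}(\overline z-r^{-\nu}/5)_+\ge r^{-\gamma}\bigl(A'+Ar^{-2}+r^{\gamma-\nu-2}\bigr)\ge0,$$
because $Ar^{-2}+r^{\gamma-\nu-2}\ge(Ar^{-2})^{1-\theta}(r^{\gamma-\nu-2})^\theta=A^{1-\theta}$.

On any interval $[0,\tau]$ with $\tau<\min(T,T_*)$, we have $z\le U_*\le\overline z$ near the origin, and $z=0$ on $\partial B_R$. Comparison in annuli yields $z\le\overline z$. If $T>T_*$, then letting $t\to T_*$ we find $u(T_*,x)\ge U_*(r)-r^{-\nu}/5$. The right-hand side is unbounded since $\nu<m$, which is a contradiction. Hence $T\le T_*<\infty$.
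\end{proof}

\end{document}
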